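\documentclass[aps,10pt,onecolumn,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Tt}{T_{\rm tot}}

\begin{document}

\title{Bound-state test for Quantum Phase Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many algorithms for Quantum Phase Estimation (QPE) need the amplitude
$\langle\psi|U^k|\psi\rangle$ to an accuracy $\epsilon$, and on most hardware it is
costly to control $U^k$. The Sandwich test (arXiv:2507.23716) uses a controlled $U$
only to find the phase $\theta_1$ of $\langle\psi|U|\psi\rangle$. It then reaches the
$k$th power with uncontrolled circuits of depth $k$, in total run time
$O(k^2\epsilon^{-2}s_{\min}^{-6})$. The overlap $s_{\min}$ can be exponentially small
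for every choice that the test allows.

We give an algorithm with no dependence on $s_{\min}$, under the usual assumption of
QPE that the spectrum lies in a known arc. If the arc is a fraction $\alpha<1$ of the
unit circle, the uncontrolled stage takes $\tO(k^{1+\alpha}\epsilon^{-2})$ calls of $U$,
at essentially the same depth and without $U^\dagger$. We prove a matching lower bound,
so the exponent $1+\alpha$ is optimal. It runs from the exponent of the Hadamard test at
$\alpha=0$ to that of the Sandwich test at $\alpha=1$. We also determine the trade-off
with depth. The same proofs show that estimating $\langle\psi|U|\psi\rangle$ to accuracy
$\delta$ without inverses takes $\widetilde\Theta(\delta^{-2/(2-\alpha)})$ controlled
calls, which lies strictly between the Heisenberg limit and the standard quantum limit.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Phase Estimation (QPE) extracts the energies of a quantum system from its time
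evolution. In many versions of it~\cite{LinTong}, the quantum computer only has to supply
the numbers
\begin{equation}
g_j=r_je^{i\theta_j}=\langle\psi|U^j|\psi\rangle=\int z^j\,d\mu(z).
\end{equation}
Here $U$ acts on $n$ qubits, $|\psi\rangle=W|0^n\rangle$ is easy to prepare, and $\mu$ is
the spectral measure of $U$ in the state $\psi$. The Hadamard test finds $g_k$ to accuracy
$\epsilon$ with $O(k/\epsilon^2)$ calls of $U$. All of these calls are controlled by one
qubit, which is expensive on a locally connected device and may be impossible on an analog one.

Several methods reduce the amount of control. If an eigenstate with a known eigenvalue is
available, controlled swaps replace the controlled $U$~\cite{Kitaev,Amico}. Other methods
use imaginary-time evolution~\cite{Yang} or classical phase retrieval~\cite{Clinton}. The
Sequential Hadamard test~\cite{SHT} follows the phase one step at a time. It costs
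$O(k^3\epsilon^{-2}r_{\min}^{-2})$ calls, where $r_{\min}=\min_{j\le k}r_j$. Quantum
Phaselift~\cite{Phaselift} can cross zeros of $g_j$, but its controlled evolution must be
longer than the longest run of zeros. A random eigenstate can also serve as the
reference~\cite{SMM,TWcontrol}. This gives $\theta_k-k\theta_1$ with $O(k^2/\epsilon^2)$
uncontrolled calls when $r_1$ and $r_k$ are constants. The reference cannot be reproduced,
however, so all these calls must be made in one coherent circuit. The different problem of
preparing ground states without control is treated in~\cite{PFG}.

Tulsi's Sandwich test~\cite{Sandwich} keeps the circuits short. It uses the selective phase
rotation of the initial state (SPROTIS),
\begin{equation}
R_\beta=1+(e^{i\beta}-1)|\psi\rangle\langle\psi| .
\end{equation}
Its first stage finds $\theta_1$ by Hadamard tests. Its second stage uses uncontrolled
circuits $U^pR_\beta U^q$ to add phases along a binary sum tree with root $k$. The stated run
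time is $O(k^2\epsilon^{-2}s_{\min}^{-6})$, where $s_{\min}$ is the smallest $r_j$ on the
tree. It was suggested in~\cite{Sandwich} that a good tree usually exists.

A good tree can fail to exist in very simple cases. Take $k=4n$,
$U=\exp(i\pi k^{-1}\sum_l\sigma^z_l)$ and $|\psi\rangle=|+\rangle^{\otimes n}$. Then
$g_j=\cos^n(\pi j/k)$ and $r_k=1$. Descending from the root through the larger child, one
meets a node in $[k/3,2k/3]$. Hence $s_{\min}\le2^{-k/4}$ for every tree.

In this paper we remove $s_{\min}$ and find the optimal power of $k$. We assume that
\begin{equation}
\operatorname{supp}\mu\subseteq\{e^{i\theta}:|\theta|\le a\},\qquad a=\pi\alpha,
\qquad r_1\ge r, \label{promise}
\end{equation}
with $\alpha<1$ and $r>0$ known. The first condition is the one imposed in QPE to prevent
aliasing. For $U=e^{-iH\Delta t}$ it holds when $\|H\|\Delta t\le a$. The second condition
follows from the first if $\alpha<1/2$, with $r=\cos a$. The Sandwich test needs it too,
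since $s_{\min}\le r_1$. The example above has $\alpha=1/4$.

An algorithm is an adaptive sequence of circuits, with only classical information passed from
one circuit to the next. Circuits may contain measurements and any gates that do not depend
on $U$. The operator $U^\dagger$ is never available. The run time $\Tt$ is the total number
of calls of $U$, and the depth is the largest number of calls in one circuit. The success
probability must be at least $2/3$. The notation $\tO$ hides factors polynomial in
$1/(1-\alpha)$, $1/r$ and the logarithms of the other parameters. Lower bounds refer to the
worst case over $n$.

\begin{theorem}\label{main}
Fix $0<\alpha<1$ and $0<r\le1/3$. Let $k$ be larger than a constant, let $\epsilon$ be
smaller than a constant, and let $k\le D\le k^{2/(2-\alpha)}$. Assume (\ref{promise}), and
suppose that $\theta_1$ is given to accuracy $\epsilon/4k$. Consider algorithms that estimate
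$g_k$ to accuracy $\epsilon$ using only uncontrolled calls.

(a) There is such an algorithm with depth $D+\tO(1)$ and
$\Tt=\tO\big(k^2\epsilon^{-2}D^{-(1-\alpha)}\big)$.

(b) Every such algorithm of depth at most $2D$ has
$\Tt=\Omega\big(k^2\epsilon^{-2}D^{-(1-\alpha)}\big)$. This holds even if $\theta_1$ is given
exactly and $r_j\ge1/3$ for all $j\le k$. It also holds for $\alpha=1$.
\end{theorem}

At the depth of the Sandwich test, $D=k$, the complexity is therefore
\begin{equation}
\Tt=\widetilde\Theta\big(k^{1+\alpha}\epsilon^{-2}\big).
\end{equation}
For constant $\epsilon$ and unlimited depth it is $\widetilde\Theta(k^{2/(2-\alpha)})$,
because the depth of an algorithm never exceeds its run time. Both exponents are below the
value $2$ given by~\cite{Sandwich} and by~\cite{SMM,TWcontrol}. If $\theta_1$ has to be
measured, as in~\cite{Sandwich}, we obtain the following.

\begin{corollary}\label{full}
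Assume (\ref{promise}) and allow at most one controlled call per circuit. Then $g_k$ can be
estimated with depth $k+\tO(1)$ and
$\Tt=O(k^2\epsilon^{-2})+\tO(k^{1+\alpha}\epsilon^{-2})$. Every algorithm in this model needs
$\Omega(k^2\epsilon^{-2})$ controlled calls.
\end{corollary}

The source of the exponent is a statement about $g_1$ alone.

\begin{theorem}\label{mean}
Fix $0<\alpha<1$, and let $\mu$ be supported as in (\ref{promise}). With controlled calls of
$U$ and unlimited depth, the complexity of estimating $g_1$ to accuracy $\delta$ is
$\widetilde\Theta(\delta^{-2/(2-\alpha)})$.
\end{theorem}

With inverses this task costs $\Theta(1/\delta)$. Tang and Wright proved that without inverses
it costs $\Theta(1/\delta^2)$ for general unitaries of large dimension~\cite{TWinverse}.
Theorem~\ref{mean} gives the exponents in between. Further inverse-free lower bounds appear
in~\cite{ELZ,ACCGL}. The $\Omega(1/\epsilon^2)$ bound of~\cite{ELZ} holds for bounded
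Hamiltonians, but its hard instances change $g_1$ only by order $\epsilon^2$, so it is
consistent with Theorem~\ref{mean}.

We call our algorithm the bound-state test. The operator $R_\beta U$ can have one eigenvalue
in the gap outside the arc. Its eigenvector, the bound state, has a large overlap with $\psi$.
It is a phase reference that can be prepared again in every circuit. Its eigenphase can also be
measured at the Heisenberg rate, and this gives very precise values of the resolvent of $U$ in
the gap. Analytic continuation combines them with ordinary Hadamard tests to give $g_1$.

Several ingredients are known. The eigenvalue equation for $R_\beta U$ belongs to the theory of
rank-one perturbations~\cite{Simon}. Tulsi used it for search~\cite{TulsiSearch}, and Kothari
and O'Donnell used an eigenphase of such an operator to estimate means~\cite{KO}. The swap
circuit is from~\cite{Kitaev,SMM}, and our continuation formula is of the
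Carleman--Goluzin--Krylov type~\cite{Aizenberg}. The lower bound uses random diagonal unitaries
as in~\cite{TWinverse}, and it bounds Fisher information through a purification as
in~\cite{Escher}. To our knowledge, the bound state has not been used as a reproducible
reference, and the exponents in Theorems~\ref{main} and~\ref{mean} are new.

Section II describes the test and proves the upper bounds. Section III discusses its costs and
limits. The lower bounds are proved in the Appendix.

\section{The Bound-State Test}

Throughout this section $\eta=(\pi-a)/(10\ln3D)$. Thus $1/\eta=\tO(1)$, and widening the arc by
$O(\eta)$ multiplies $D^\alpha$ by at most a constant. We repeat every statistical step until its
failure probability is inverse polynomial in the parameters. This costs a logarithmic factor, and
by a union bound we may assume that no step fails. We allow controlled calls at first and remove
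them in Sec.~II\,D.

\subsection{The bound state}

All operators are restricted to the span of the vectors $U^j|\psi\rangle$. This space is invariant
under $U$ and $R_\beta$, and the spectrum of $U$ on it is the support of $\mu$. For $\lambda$ in
the gap $a<\lambda<2\pi-a$, define $C(\lambda)$ and $\beta(\lambda)\in(0,2\pi)$ by
\begin{equation}
C(\lambda)=\int\cot\frac{\lambda-\theta}{2}\,d\mu(e^{i\theta})=\cot\frac{\beta(\lambda)}2 .
\label{secular}
\end{equation}

\begin{lemma}\label{bound}
Let $0<\beta<2\pi$, and let $\lambda$ lie in the gap at distance $\Delta$ from the arc. Then
$e^{i\lambda}$ is an eigenvalue of $V_\beta=R_\beta U$ if and only if $\beta=\beta(\lambda)$. The
eigenvalue is simple, and the weight $p$ of its eigenvector in $\psi$ satisfies
\begin{equation}
p=1/\beta'(\lambda),\qquad \sin^2(\Delta/2)\le p\le1 .
\end{equation}
In particular, $V_\beta$ has at most one eigenvalue in the gap.
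\end{lemma}

\begin{proof}
Put $w=e^{i\lambda}$. The equation $V_\beta v=wv$ is equivalent to
$(U-w)v=w(e^{-i\beta}-1)\langle\psi|v\rangle\psi$. So $v\propto(U-w)^{-1}\psi$, and a solution
exists exactly when
\[
\int\frac{d\mu}{e^{-i(\lambda-\theta)}-1}=\frac1{e^{-i\beta}-1}.
\]
Since $(e^{-ix}-1)^{-1}=-\frac12+\frac i2\cot\frac x2$, this says $\beta=\beta(\lambda)$.
Normalizing $v$ gives
\[
p=\csc^2\frac\beta2\Big/\int\csc^2\frac{\lambda-\theta}2\,d\mu\ \ge\ \sin^2\frac\Delta2 .
\]
Differentiating (\ref{secular}) shows that this ratio is $1/\beta'(\lambda)$. Hence
$\beta(\lambda)$ is strictly increasing.
\end{proof}

Suppose a register starts in $\psi$, is acted on only by controlled powers of $V_\beta$, and is
finally discarded. All these operations are diagonal in the eigenbasis of $V_\beta$. We may
therefore treat the register as holding a random eigenvector, drawn with its weight in $\psi$.
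Then $\tO(1)$ Hadamard tests on this register reveal the eigenphase to accuracy $\eta/100$ and
leave the eigenvector unchanged. We call this a \emph{coarse measurement}.

Let $\lambda_*$ be a point of the gap at distance at least $\eta$ from the arc. Coarse
measurements give two procedures, each of cost $\tO(1)$.
\begin{enumerate}
\item \emph{Tuning.} Let $\beta$ run over a grid of spacing at most $\eta/20$. For each value,
make $\tO(1)$ coarse measurements on fresh copies of $\psi$. Keep any value $\beta_0$ that
produces an outcome within $\eta/10$ of $\lambda_*$. Such a value is found: since $\beta'\ge1$,
some grid point has an eigenphase within $\eta/20$ of $\lambda_*$, and its weight is
$\Omega(\eta^2)$. The eigenphase of the value kept is within $\eta/8$ of $\lambda_*$.
\item \emph{Preparation.} Suppose $V_\beta$ has an eigenphase within $\eta/4$ of $\lambda_*$.
Repeat coarse measurements on fresh copies of $\psi$ until an outcome is within $\eta/2$ of
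$\lambda_*$. This takes $\tO(1)$ attempts. All other eigenphases lie in the arc, so the register
now holds the bound state.
\end{enumerate}

\subsection{Precise measurements in the gap}

\begin{lemma}\label{gap}
With controlled calls, $C(\lambda_*)$ can be estimated to accuracy $\delta\le1$ with depth
$D+\tO(1)$ and run time $\tO(D+D^{-1}\delta^{-2})$.
\end{lemma}

\begin{proof}
Let $I=[\lambda_*-\eta/4,\lambda_*+\eta/4]$, and let $\lambda(\beta)$ be the inverse of
$\beta(\lambda)$ on $I$. For $\beta\in\beta(I)$ we can prepare the bound state in every circuit.
Kitaev's method~\cite{Kitaev} then gives an estimate $\hat\lambda(\beta)$ of accuracy $\delta'$.
It uses Hadamard tests of $V_\beta^j$ for the powers of two $j\le D$. Each power needs only
constant accuracy, except the largest, which needs $\tO(1+(D\delta')^{-2})$ tests. The cost is
$\tO(D+D^{-1}\delta'^{-2})$.

Start from the tuned value $\beta_0$ and make $M$ steps of
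\begin{equation}
\beta_{l+1}=\beta_l+\lambda_*-\hat\lambda(\beta_l).
\end{equation}
Put $e_l=\beta_l-\beta(\lambda_*)$. By Lemma~\ref{bound}, $\lambda(\beta_l)-\lambda_*=p_le_l$ with
$\sin^2(\eta/4)\le p_l\le1$. So $e_{l+1}$ is within $\delta'$ of $(1-p_l)e_l$. The number
$(1-p_l)e_l$ lies between $0$ and $e_l$, and $|\lambda'|\le1$. Hence
$|\lambda(\beta_l)-\lambda_*|$ grows by at most $\delta'$ per step, and the iteration stays in
$\beta(I)$ if $M\delta'\le\eta/8$. Finally,
\[
|e_M|\le2\pi\cos^{2M}(\eta/4)+M\delta'.
\]
Near $\beta(\lambda_*)$ the derivative of $\cot(\beta/2)$ is $O(\eta^{-2})$, because
$|C(\lambda_*)|\le\cot(\eta/2)$. So $\cot(\beta_M/2)$ has accuracy $\delta$ for some $M=\tO(1)$
and $1/\delta'=\tO(1/\delta)$.
\end{proof}

\subsection{Continuation from the gap}

\begin{lemma}\label{cont}
With controlled calls, $g_1$ can be estimated to accuracy $\delta\le1$ with depth $D+\tO(1)$ and
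run time $\tO(D+\delta^{-2}D^{-(1-\alpha)})$, for every $D\ge1$.
\end{lemma}

\begin{proof}
Define
\begin{equation}
G(\zeta)=\int\frac{z\,d\mu(z)}{1-\zeta z}=\sum_{j\ge0}g_{j+1}\zeta^j\qquad(|\zeta|<1).
\end{equation}
We want $G(0)$. Write points of the circle as $\zeta=e^{-i\lambda}$, and let $m$ be the uniform
probability measure on it. In the gap, $G(\zeta)=-\frac12e^{i\lambda}(1+iC(\lambda))$. Put
\[
\Gamma=[a+\eta,\,2\pi-a-\eta],\qquad \alpha'=(a+2\eta)/\pi,\qquad
\delta_1=\delta D^{-\alpha'/2}/4 .
\]

The function $C$ is analytic and $O(1/\eta)$ in the complex $\eta/2$-neighborhood of $\Gamma$. Its
interpolant at $M$ Chebyshev points of $\Gamma$ therefore has error
$O(\eta^{-2}e^{-\Omega(\eta M)})$. Errors in the data are amplified by at most $O(\log M)$
\cite[Theorems 8.2 and 15.2]{ATAP}. So $M=\tO(1)$ uses of Lemma~\ref{gap} give a function $\hat G$
with $|\hat G-G|\le\delta_1$ on all of $\Gamma$. They cost $\tO(D+\delta^{-2}D^{\alpha'-1})$ calls.

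Let $Q$ be the outer function on the disc with $Q(0)>0$ and boundary modulus
\begin{equation}
|Q|=D^{-(1-\alpha')/2}\ \text{ for }|\lambda|\le a+2\eta,\qquad
|Q|=D^{\alpha'/2}\ \text{ elsewhere}.
\end{equation}
The mean of $\ln|Q|$ is zero, so $Q(0)=1$. Next let $0\le\chi\le1$ be a trigonometric polynomial of
degree $J$ such that
\[
1-\chi\le\kappa\ \text{ for }|\lambda|\le a+\eta,\qquad
\chi\le\kappa\ \text{ for }a+2\eta\le|\lambda|\le\pi .
\]
Convolving the indicator of $|\lambda|\le a+3\eta/2$ with the normalized kernel
$\cos^{2J}(\lambda/2)$ achieves this with $J=O(\eta^{-2}\ln(1/\eta\kappa))$.

Choose $\rho<1$ with $1-\rho$ a small constant times $\eta^2\delta_1$. Then
$|G(\rho\zeta)-G(\zeta)|\le\delta_1$ on $\Gamma$. Take $\kappa=\min\{D^{-2},\delta(1-\rho)/4\}$, so
that $J=\tO(1)$. The mean value property of $G(\rho\zeta)Q(\zeta)$ gives
\begin{equation}
g_1=\sum_{j=0}^Jb_j\,g_{j+1}+\int G(\rho\zeta)\,Q\,(1-\chi)\,dm,\qquad
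b_j=\rho^j\int\zeta^jQ\chi\,dm . \label{carleman}
\end{equation}
The sum ends at $J$ because $Q\chi$ has no Fourier coefficients below $-J$.

We have $|b_j|\le2D^{-(1-\alpha')/2}$. So the sum is known to accuracy $\delta/4$ once each of
$g_1,\dots,g_{J+1}$ is known to accuracy $\delta D^{(1-\alpha')/2}/(8J+8)$. Ordinary Hadamard tests
do this with $\tO(1+\delta^{-2}D^{\alpha'-1})$ calls.

In the integral, the region $|\lambda|\le a+\eta$ contributes at most $\kappa/(1-\rho)\le\delta/4$,
and we drop it. On $\Gamma$ we replace $G(\rho\zeta)$ by $\hat G(\zeta)$, with error at most
$2\delta_1D^{\alpha'/2}=\delta/2$. The errors add up to at most $\delta$, and
$D^{\alpha'}=O(D^\alpha)$.
\end{proof}

Taking $D=\lceil\delta^{-2/(2-\alpha)}\rceil$ proves the upper bound in Theorem~\ref{mean}.

\subsection{Removing the control}

\begin{lemma}\label{decontrol}
Assume (\ref{promise}), and suppose $\theta_1$ is known to accuracy $\eta/1000$. A calibration with
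$\tO(1)$ uncontrolled calls fixes an unknown number $\tau$, with $|\tau|\le\eta$, that has the
following property. Any later circuit with $t$ controlled calls of $e^{i\tau}U$ can be carried out
with $t+\tO(1)$ uncontrolled calls of $U$. The number $\tau$ is the same in all circuits.
\end{lemma}

\begin{proof}
Take a control qubit and two registers $\mathsf A$ and $\mathsf B$. Let $\mathsf B$ hold an
eigenvector of $V_{\beta'}$ with eigenvalue $w$. Apply these steps:
\begin{enumerate}
\item Swap the registers if the control is $1$.
\item Apply $U$ to $\mathsf B$, without control.
\item Swap the registers again if the control is $1$.
\item Apply $R_{\beta'}$ to $\mathsf B$ if the control is $0$.
\end{enumerate}
Up to a global phase, the result is a controlled $U/w$ on $\mathsf A$, and $\mathsf B$ is unchanged.
Adding a controlled $R_\beta$ on $\mathsf A$ gives a controlled $V_\beta/w$.

First take $\beta'=0$ and put $\psi$ in $\mathsf B$. This register then acts as a random eigenvector
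of $U$, with some eigenvalue $w_0$. Hadamard tests on fresh copies of $\psi$ in $\mathsf A$ estimate
$g_1/w_0$. Since $r_1\ge r$ and $\theta_1$ is known, $\tO(1)$ tests give $\arg w_0$ to accuracy
$\eta/500$. This is enough to make coarse measurements of any $V_\beta$ in the same circuit. So both
tuning and preparation can be done with $\tO(1)$ uncontrolled calls.

The calibration is one run of tuning with $\lambda_*=\pi$. It gives an angle $\beta_0$ whose bound
state has an eigenphase $\lambda_0$ within $\eta/8$ of $\pi$. Every later circuit begins by preparing
this bound state. It then discards the random eigenvector and uses the bound state as the register
$\mathsf B$, with $\beta'=\beta_0$. The four steps now give a controlled $e^{-i\lambda_0}U$. A Pauli
$\sigma^z$ on the control turns this into a controlled $e^{i\tau}U$ with $\tau=\pi-\lambda_0$.
\end{proof}

\subsection{The test and its run time}

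The bound-state test applies Lemma~\ref{decontrol} and works with $e^{i\tau}U$. The spectral measure
of this operator lies in the arc of half-width $a+\eta$. The test has three steps.
\begin{enumerate}
\item Estimate $e^{i\tau}g_1$ to accuracy $r\epsilon/8k$ by Lemma~\ref{cont}. This gives
$\theta_1+\tau$ to accuracy $\epsilon/4k$. Subtracting the given value of $\theta_1$ yields
$\hat\tau$ with $|\hat\tau-\tau|\le\epsilon/2k$.
\item Estimate $e^{ik\tau}g_k$ to accuracy $\epsilon/2$ by Hadamard tests.
\item Multiply this estimate by $e^{-ik\hat\tau}$.
\end{enumerate}
The final error is at most $\epsilon$. The depth is $D+\tO(1)$ because $D\ge k$, and
\begin{equation}
\Tt=\tO\big(D+k\epsilon^{-2}+k^2\epsilon^{-2}D^{-(1-\alpha)}\big).
\end{equation}
For $D\le k^{2/(2-\alpha)}$ the last term is the largest. This proves Theorem~\ref{main}(a). The same
$\hat\tau$ serves for all $j\le k$, so each further amplitude $g_j$ costs only $\tO(j/\epsilon^2)$ calls.

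For Corollary~\ref{full}, take $D=k$ and first measure $\theta_1$ with $O(k^2r^{-2}\epsilon^{-2})$
Hadamard tests of $U$. For its lower bound, compare the scalar unitaries $1$ and $e^{3i\epsilon/k}$.
Their values of $g_k$ differ by more than $2\epsilon$. A circuit with no controlled call cannot tell
them apart. A circuit with one controlled call produces final states of overlap $1-O(\epsilon^2/k^2)$.
Hence $\Omega(k^2/\epsilon^2)$ such circuits are needed.

\section{Conclusion and Discussion}

When the spectrum lies in a known arc, small intermediate overlaps are no obstacle to estimating
$\langle\psi|U^k|\psi\rangle$ with short uncontrolled circuits. The cost is set by the length of the
arc, and Theorem~\ref{main} determines it up to logarithms.

The two improvements over the Sandwich test have different scope. The removal of $s_{\min}$ always
applies under (\ref{promise}). The smaller exponent lowers the total cost only when $\theta_1$ is
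cheaper to obtain than by single Hadamard tests, as Corollary~\ref{full} shows. One such case is a
product state evolved for a short time by a local Hamiltonian of bounded degree, where $\theta_1$ can
be computed classically in polynomial time~\cite{WA}. The constants in Sec.~II stay bounded as
$\alpha\to0$. So if the time step is adjustable we may take $\alpha=1/\ln k$, and the uncontrolled
stage then matches the Hadamard test up to logarithms.

The test needs more hardware than the Sandwich test. It uses $2n+1$ qubits instead of $n+1$, and it
uses measurements and resets within a circuit. Each call of $U$ comes with $O(1)$ controlled swaps,
controlled SPROTIS operators and preparations of $\psi$, whereas a Sandwich circuit has a single
SPROTIS operator. In the accounting of~\cite{Sandwich}, these gates add a gate depth of
$O(T_{\max}(W)+n^2)$ per call, where $T_{\max}(W)$ is the gate depth of $W$. The test is therefore
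useful when $U$ is much deeper than this, or when $U$ cannot be controlled at all. We have not
optimized the logarithmic factors or studied noise.

Without a gap there need be no bound state, and our algorithm does not apply. In that case
Theorem~\ref{main}(b) shows that the factor $k^2\epsilon^{-2}$ of the Sandwich test is optimal. The
best possible dependence on the intermediate overlaps in that case remains open.

\section*{APPENDIX: LOWER BOUNDS}

We construct two spectral measures whose values of $\theta_1$ differ and which short circuits can
hardly distinguish. We then rotate one of them so that the values of $\theta_1$ agree. Uncontrolled
circuits cannot see the rotation, but it changes $g_k$. Inner products are antilinear in the first
argument. The constants in Lemmas~\ref{count}--\ref{fisher} are absolute.

\subsection*{1. Circuits as polynomials}

Let $Z=\operatorname{diag}(z_1,\dots,z_N)$ with $|z_x|=1$. After deferring measurements, a circuit
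with $d\ge2$ uncontrolled calls of $Z$ produces states
\begin{equation}
\Psi_{t+1}=K_t\sum_xz_x\Pi_x\Psi_t ,\qquad \Psi=\Psi_d .
\end{equation}
Here $\Psi_0$ is a fixed unit vector, the $K_t$ are fixed unitaries, and the $\Pi_x$ are orthogonal
projectors that sum to $1$. So $\Psi$ is a homogeneous polynomial of degree $d$, and $\|\Psi\|=1$ on
the torus.

Let $B$ be the backward shift, $(Bq)(z)=(q(z)-q(0))/z$. For a linear map $L$ on functions of one
variable, $L_x$ denotes its action on the variable $z_x$. We will use twice that, for $|z|=1$,
\begin{equation}
\sum_{j\ge1}\|(B^jq)(0)\|^2\le4\sum_{j\ge1}\|(B^jq)(z)\|^2 . \label{coef}
\end{equation}
This follows from $(B^jq)(0)=(B^jq)(z)-z(B^{j+1}q)(z)$.

\begin{lemma}\label{count}
At every point of the torus,
\begin{equation}
\sum_x\sum_{j\ge1}\|B_x^j\Psi\|^2=d,\qquad
\sum_{x\ne y}\sum_{i,j\ge1}\|B_x^iB_y^j\Psi\|^2\le d^2 . \label{counting}
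\end{equation}
If $L1=0$ and $L'q=L(zq)-zLq$, then for every set $S$ of indices,
\begin{equation}
\Big\|\sum_{x\in S}L_x\Psi\Big\|^2\le d\sum_{x\in S}\sum_{j\ge1}\|L'_xB_x^j\Psi\|^2 . \label{insert}
\end{equation}
\end{lemma}

\begin{proof}
For any linear map $M$ and $j\ge1$, the identity $B(zq)=q$ gives
\[
\|M_xB_x^j\Psi_{t+1}\|^2=\|(1-\Pi_x)M_xB_x^j\Psi_t\|^2+\|\Pi_xM_xB_x^{j-1}\Psi_t\|^2 .
\]
Summing over $j$ and $t$,
\begin{equation}
\sum_{j\ge1}\|M_xB_x^j\Psi\|^2=\sum_{t<d}\|\Pi_xM_x\Psi_t\|^2 . \label{tele}
\end{equation}
Taking $M=1$ and summing over $x$ proves the first identity. In the same way, the step from $\Psi_t$
to $\Psi_{t+1}$ increases the double sum by
$2\sum_{x\ne y}\sum_{j\ge1}\|\Pi_xB_y^j\Psi_t\|^2\le2t$. This proves the second bound.

The vectors $\Lambda_t=\sum_{x\in S}L_x\Psi_t$ satisfy $\Lambda_0=0$ and
\[
\Lambda_{t+1}=K_t\Big(\sum_yz_y\Pi_y\Lambda_t+\sum_{x\in S}\Pi_xL'_x\Psi_t\Big).
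\]
Hence $\|\Lambda_d\|\le\sum_t\big(\sum_{x\in S}\|\Pi_xL'_x\Psi_t\|^2\big)^{1/2}$. The Cauchy--Schwarz
inequality and (\ref{tele}) give (\ref{insert}).
\end{proof}

\subsection*{2. The perturbation}

Let $\nu$ be a probability measure on the circle. In this subsection $\E$ and $\|\cdot\|$ denote the
mean and the $L^2$ norm for $\nu$. Put $\rho=1-1/(2d)$, so that $\rho^d\ge1/2$ and $1-\rho^2\le1/d$.
The Poisson smoothing of $\nu$ is $\nu'=\omega m$, where
\begin{equation}
\omega(\xi)=\int\frac{1-\rho^2}{|\xi-\rho z|^2}\,d\nu(z)\ge\frac1{4d}.
\end{equation}
Since $\ln\omega$ is real analytic, there is a function $f$, analytic and zero-free near the closed
disc, with $|f|^2\omega=1$ on the circle and
\begin{equation}
\sigma:=\frac1{f(0)}=\exp\Big(\frac12\int\ln\omega\,dm\Big)\le1 .
\end{equation}
This is the reciprocal of the Szeg\H{o} function of $\nu'$~\cite{Simon}. For $u$ analytic near the
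closed disc, the Poisson formula, subharmonicity and the identity $\bar f\omega=1/f$ give
\begin{equation}
\E\,u(\rho z)=\int u\,d\nu',\qquad \E\,|u(\rho z)|^2\le\int|u|^2d\nu',\qquad
\int\bar fu\,d\nu'=\sigma u(0). \label{facts}
\end{equation}
Let $\varphi(z)=f(\rho z)$. Then $\E\varphi=\sigma$ and $\|\varphi\|\le1$. By the maximum principle,
$|\varphi|\le2\sqrt d$. Define
\begin{equation}
c=\E[\bar z\varphi],\qquad h=\bar z\varphi-c,\qquad \ell(q)=\E[\bar hq],\qquad
v=2\operatorname{Re}(ih).
\end{equation}
Thus $\E h=0$, $\ell(1)=0$, $\|h\|\le1$ and $|v|\le6\sqrt d$. We will perturb $\nu$ in the direction
$v\nu$.

\begin{lemma}\label{small}
We have $|c|=O(d^{-1/2})$ and $\E[zv]=i\sigma+O(d^{-1/2})$. For polynomials $q$ of degree at most $d$,
\begin{equation}
\sum_{j\ge0}|\ell(B^jq)|^2\le O(1/d)\sum_{j\ge1}\|B^jq\|^2 . \label{ellsmall}
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell_0(q)=\E[z\bar\varphi q]$. The harmonic extension of $\bar fu$ to a point $w$ of the disc is
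\[
\overline{f(w)}u(w)+(1-|w|^2)\sum_{i\ge1}\overline{(B^if)(w)}\,(B^iu)(w),
\]
as one checks on monomials. Take $u(\xi)=\xi q(\xi/\rho)$ and $w=\rho z$, and average over $\nu$. The
result is $\int\bar fu\,d\nu'$, which is zero by (\ref{facts}). Write $e_i(z)=(B^{i+1}f)(\rho z)$ and
$q_j=\rho^{-j}B^jq$. Applying this identity to $B^jq$ in place of $q$ gives
\begin{equation}
\rho^{-j}\ell_0(B^jq)=-\frac{1-\rho^2}{\rho}\sum_{i\ge0}\E[\bar e_iq_{i+j}]. \label{corr}
\end{equation}
For $|\zeta|=1$, the generating function of the $e_i$ is
\[
E_\zeta(z)=\sum_{i\ge0}\zeta^ie_i(z)=\frac{f(\zeta)-f(\rho z)}{\zeta-\rho z}.
\]
We bound its two terms separately. The first satisfies
$(1-\rho^2)\|f(\zeta)/(\zeta-\rho z)\|^2=|f(\zeta)|^2\omega(\zeta)=1$. For the second, use
$|\zeta-\rho^2z|\le2|\zeta-\rho z|$ and then (\ref{facts}):
\[
(1-\rho^2)\Big\|\frac{f(\rho z)}{\zeta-\rho z}\Big\|^2
\le4(1-\rho^2)\int\frac{|f(\xi)|^2}{|\zeta-\rho\xi|^2}\,d\nu'(\xi)=4 .
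\]
Hence $\|E_\zeta\|^2\le9/(1-\rho^2)$. The sum in (\ref{corr}) is the $j$th Fourier coefficient of the
function $\zeta\mapsto\E[\bar E_\zeta\sum_l\zeta^lq_l]$. Parseval's identity and $\rho^d\ge1/2$
therefore give
\begin{equation}
\sum_{j\ge0}|\ell_0(B^jq)|^2\le O(1/d)\sum_{j\ge0}\|B^jq\|^2 . \label{ell0}
\end{equation}
Taking $q=1$ bounds $|c|=|\ell_0(1)|$. So (\ref{ell0}) also holds for $\ell=\ell_0-\bar c\,\E$. Since
$\ell(1)=0$, we may replace $q$ by $q-q(0)=zBq$ on the left side, and this gives (\ref{ellsmall}). In
particular $|\ell(z)|=O(d^{-1/2})$. Finally, $\E[zv]=i(\sigma-c\,\E z-\ell(z))$.
\end{proof}

Summing over components extends (\ref{ellsmall}) to vector-valued $q$.

\subsection*{3. Fisher information of one circuit}

\begin{lemma}\label{fisher}
Let the $z_x$ be independent, with law $\nu$ for $x\in S$ and arbitrary laws for $x\notin S$. For a
projective measurement $\{M_o\}$, put
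\[
P(o)=\E\|M_o\Psi\|^2,\qquad \dot P(o)=\sum_{x\in S}\E\big[v(z_x)\|M_o\Psi\|^2\big].
\]
Then $\sum_o\dot P(o)^2/P(o)=O(d)$.
\end{lemma}

\begin{proof}
Sums over $x$ and $y$ run over $S$, and $\E_x$ averages over $z_x$ only. For a vector polynomial $p$
in one variable,
\[
\E\big[h\|p\|^2\big]=\E\langle p,h(p-\E p)\rangle+\E\langle\ell(p),p\rangle .
\]
Define
\[
\Phi=\sum_xh(z_x)(\Psi-\E_x\Psi),\qquad \Lambda=\sum_x\ell_x\Psi .
\]
The identity above and the Cauchy--Schwarz inequality give
$\dot P(o)^2\le8P(o)\,\E\big(\|M_o\Phi\|^2+\|M_o\Lambda\|^2\big)$. So it is enough to show that
$\E\|\Phi\|^2$ and $\E\|\Lambda\|^2$ are $O(d)$.

For $\Lambda$, use (\ref{insert}) with $L=\ell$. Here $L'B^jq=\ell(B^{j-1}q)-z\ell(B^jq)$. By
(\ref{ellsmall}) and (\ref{counting}), $\E\|\Lambda\|^2\le d\cdot O(1/d)\cdot d=O(d)$.

For $\Phi$, let $b_x=\E_x[z_xB_x\Psi]$. Since $\Psi-\E_x\Psi=z_xB_x\Psi-b_x$, we have
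$\Phi=\Phi_1-c\Phi_2-\Phi_3$ with
\[
\Phi_1=\sum_x\varphi(z_x)B_x\Psi,\qquad \Phi_2=\sum_xz_xB_x\Psi,\qquad \Phi_3=\sum_xh(z_x)b_x .
\]

\emph{The term $\Phi_1$.} Let $F(\xi)=\sum_xf(\xi_x)(B_x\Psi)(\xi)$. By homogeneity,
$F(\rho z)=\rho^{d-1}\Phi_1(z)$. Let $\E'$ be the mean when the law of every variable is replaced by
its Poisson smoothing. Subharmonicity in each variable gives $\E\|\Phi_1\|^2\le4\E'\|F\|^2$.

Write $\Psi^x$ for $\Psi$ evaluated at $\xi_x=0$, and put $f_x=\bar\xi_xf(\xi_x)$. On the torus,
$F=\sum_xf_x(\Psi-\Psi^x)$. Since $\|\Psi\|=1$, the cross term of $\E'\|F\|^2$ for $x\ne y$ is
\[
\E'\Big[\bar f_xf_y\Big(1-\langle\Psi^x,\Psi-\Psi^y\rangle-\langle\Psi,\Psi^y\rangle\Big)\Big].
\]
By (\ref{facts}), $\bar f_x$ times any analytic function of $\xi_x$ has mean zero. This removes the
first two terms. The conjugate statement in $\xi_y$ removes the third.

In a diagonal term, $|f|^2\nu'=m$. So the average of $|f(\xi_x)|^2\|B_x\Psi\|^2$ over $\xi_x$ equals
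$\sum_{j\ge1}\|(B_x^j\Psi)|_{\xi_x=0}\|^2$. By (\ref{coef}) and (\ref{counting}), the diagonal terms
sum to at most $4d$. Hence $\E\|\Phi_1\|^2\le16d$.

\emph{The term $\Phi_2$.} Use (\ref{insert}) with $L=zB$, for which $L'q=zq(0)$. By (\ref{coef}) and
(\ref{counting}), $\|\Phi_2\|\le2d$. Hence $\|c\Phi_2\|^2=O(d)$.

\emph{The term $\Phi_3$.} The vector $b_x$ does not depend on $z_x$. So the diagonal terms of
$\E\|\Phi_3\|^2$ sum to at most $\sum_x\E\|B_x\Psi\|^2\le d$. For $x\ne y$ the cross term equals
$\E\langle\ell_yb_x,\ell_xb_y\rangle$. By (\ref{ellsmall}) and (\ref{counting}), the cross terms sum in
modulus to at most
\[
\sum_{x\ne y}\E\|\ell_yb_x\|^2\le O(1/d)\sum_{x\ne y}\sum_{j\ge1}\E\|B_y^jB_x\Psi\|^2=O(d).\qedhere
\]
\end{proof}

Now define the probability measures
\begin{equation}
\mu_s=\tfrac12\delta_1+\tfrac12(1+sv)\nu,\qquad 0\le s\le1/(12\sqrt d), \label{family}
\end{equation}
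where $\delta_1$ is the point mass at $z=1$. Let $P_s$ be the outcome distribution of a circuit whose
entries $z_x$ are drawn independently from $\mu_s$. We have
\[
\mu_{s+t}=\tfrac14(1+2tv)\nu+\Big[\tfrac12\delta_1+\tfrac14(1+2sv)\nu\Big].
\]
The bracket is a positive measure that does not depend on $t$. Let $S$ be the random set of indices
drawn from the first component. Revealing $S$ cannot decrease the Fisher information at $t=0$. By
Lemma~\ref{fisher}, the Fisher information of $P_s$ is therefore $O(d)$ for every $s$ in the range.
Integrating gives $\|\sqrt{P_s}-\sqrt{P_0}\|_2=O(s\sqrt d)$, that is,
\begin{equation}
\sum_o\sqrt{P_0(o)P_s(o)}\ge1-O(s^2d). \label{affinity}
\end{equation}

From now on $\nu$ is uniform on an arc $|\theta|\le a_0$, where $a_0\le\pi$ is bounded below by a
positive constant. For large $d$ we have $\omega\ge1/4$ on this arc, since nearly half of the Poisson
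kernel centered at any of its points lies within it. Elsewhere $\omega\ge1/(4d)$. Therefore
\begin{equation}
\sigma^2\ge\tfrac14\,d^{-(1-a_0/\pi)} , \label{sigma}
\end{equation}
and in particular $d^{-1/2}=o(\sigma)$. The moments $g_j(s)$ of $\mu_s$ satisfy
\begin{equation}
g_j(0)=\frac12+\frac{\sin ja_0}{2ja_0}\ge0.39,\qquad |g_j(s)-g_j(0)|\le s,\qquad
g_1(s)=g_1(0)+\frac{is\sigma}2\,(1+o(1)). \label{moments}
\end{equation}
The last relation is from Lemma~\ref{small}, and its $o(1)$ refers to large $d$.

\subsection*{4. Proof of the lower bound in Theorem~\ref{mean}}

Take $a_0=a$, and let $\psi$ be the uniform superposition of the $N=2^n$ basis states. Regard the
whole algorithm as one circuit with $d=\Tt$ calls, padded if necessary so that $d$ is large. A
controlled call of $Z$ is an uncontrolled call of $Z\oplus1$. The added entries have law $\delta_1$,
which Lemma~\ref{fisher} allows, so (\ref{affinity}) still holds.

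Let $s$ be a small constant times $d^{-1/2}$. By (\ref{affinity}), the algorithm cannot distinguish
entries drawn from $\mu_0$ from entries drawn from $\mu_s$. As $N\to\infty$, the amplitude
$\langle\psi|Z|\psi\rangle$ converges in probability to $g_1(0)$ or $g_1(s)$, respectively. By
(\ref{sigma}) and (\ref{moments}), these values differ by $\Omega(d^{-(2-\alpha)/2})$. Hence
$\delta=\Omega(\Tt^{-(2-\alpha)/2})$. \qed

\subsection*{5. Many circuits with the same unitary}

Inequality (\ref{affinity}) multiplies over circuits if $Z$ is drawn afresh for each of them. An actual
algorithm meets the same unitary every time. We close this gap by hiding the eigenbasis. The step from
small mutual information to small bias follows~\cite{XR}.

Keep $\psi$ uniform. Let $\mu$ be one of the measures (\ref{family}), and let $Z_N$ be the diagonal
matrix whose phases are the $N$ equally spaced quantiles of $\mu$. Put $U=XZ_NX^\dagger$, where $X$ is
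Haar distributed on the group $\mathrm U(N-1)$ of unitaries that fix $\psi$. The spectral measure of
$U$ in $\psi$ does not depend on $X$, and it converges weakly to $\mu$.

\begin{lemma}\label{fresh}
Fix $R$ and $d$, and consider $R$ adaptive circuits with $d$ calls each. Compare running all of them on
the same $U$ with running each on an independent copy of $XZX^\dagger$, where the entries of $Z$ are
drawn independently from $\mu$. The total variation distance between the two distributions of the full
list of outcomes tends to $0$ as $N\to\infty$, uniformly over algorithms.
\end{lemma}

\begin{proof}
Let $Y$ be the list of outcomes before some circuit. Given the earlier outcomes, the final state of any
circuit is a homogeneous polynomial of degree $d$ in the entries of $U$. It therefore lies in a fixed
space of dimension at most $N^{2d}$. Holevo's bound and the chain rule give $I(X;Y)\le2Rd\ln N$.

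Fix a value of $Y$ and a set of outcomes of the next circuit. Its probability $p(X)$ is $4d$-Lipschitz
in the Hilbert--Schmidt metric. Haar measure on $\mathrm U(N-1)$ satisfies a logarithmic Sobolev
inequality with constant $6/(N-1)$ in this metric~\cite[Theorem 15]{Meckes}. By Herbst's argument,
$\ln\E\,e^{t(p-\E p)}=O(t^2d^2/N)$ for all real $t$. Let $\mathcal D_Y$ be the relative entropy of the
conditional law of $X$ given $Y$ with respect to Haar measure. The Donsker--Varadhan inequality gives
\[
\big|\E[p\,|\,Y]-\E p\big|=O\big(d\sqrt{\mathcal D_Y/N}\big).
\]
This holds for every set of outcomes, and the mean of $\mathcal D_Y$ is $I(X;Y)$. Summing over the
circuits shows that redrawing $X$ for each of them changes the joint distribution by
$O(Rd\sqrt{Rd\ln N/N})$.

Permutation matrices fix $\psi$. So the law of $XZX^\dagger$ is unchanged if the entries of $Z$ are
sorted by phase. The support of $\mu$ is an interval of phases, so its quantile function is continuous.
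The sorted matrix therefore satisfies $\E\|Z-Z_N\|\to0$ in operator norm. Replacing $Z_N$ by an
independent sorted $Z$ in each circuit changes the distribution by $O(Rd\,\E\|Z-Z_N\|)$.
\end{proof}

\subsection*{6. Proof of Theorem~\ref{main}(b)}

Group consecutive circuits into blocks, closing a block once it has made at least $D$ calls. There are
at most $R=\lfloor\Tt/D\rfloor+1$ blocks. After padding with dummy calls, each block is one circuit with
$d=3D$ calls.

Take $a_0=a-1/k$. Since $D\le k^2$, Eq.~(\ref{sigma}) gives $\sigma^2=\Omega(D^{-(1-\alpha)})$ and
$k\sigma=\Omega(k^\alpha)$. Put
\begin{equation}
s=\frac{40\,\epsilon}{k\sigma}.
\end{equation}
Then $s=o(\epsilon)$ for large $k$. Also $s^2d=O(\epsilon^2D^{2-\alpha}/k^2)=O(\epsilon^2)$, so $s$ is in
the range allowed in (\ref{family}). As $1/2\le g_1(0)\le1$, Eq.~(\ref{moments}) shows that
$\vartheta=\arg g_1(s)$ lies between $s\sigma/3$ and $2s\sigma$. Thus
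$13\epsilon\le k\vartheta\le80\epsilon\le1/2$.

Build $U$ from $\mu_0$ or from $\mu_s$ as in the previous subsection. In each case multiply it by the
global phase that makes $\theta_1=0$ exactly. Uncontrolled circuits are not affected by this phase. As
$N\to\infty$ the phase tends to $0$ in the first case and to $-\vartheta$ in the second. So for large $N$
both unitaries have their spectrum in $|\theta|\le a$, and both have $r_j\ge1/3$ for all $j\le k$. In the
limit, their values of $g_k$ differ by
\[
\big|g_k(0)-e^{-ik\vartheta}g_k(s)\big|\ge0.39\,|1-e^{-ik\vartheta}|-s>4\epsilon .
\]
The algorithm receives the same input $\theta_1=0$ in both cases. To succeed, it must produce outcome
distributions at total variation distance at least $1/3$.

By Lemma~\ref{fresh}, we may draw $X$ and $Z$ afresh for each block, at the price of an error that
vanishes as $N\to\infty$. For fixed $X$, a block is a circuit that calls $Z$, so (\ref{affinity})
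applies. The bound survives averaging over $X$, because its left side is jointly concave in the two
distributions. It holds conditionally on every earlier outcome. Hence the two distributions of the full
list of outcomes have overlap at least $1-O(Rs^2d)$. A constant total variation distance requires
\[
(\Tt+D)\,s^2=\Omega(1).
\]
Since $Ds^2=O(\epsilon^2)$ and $\epsilon$ is small,
\begin{equation}
\Tt=\Omega(s^{-2})=\Omega\big(k^2\sigma^2\epsilon^{-2}\big)
=\Omega\big(k^2\epsilon^{-2}D^{-(1-\alpha)}\big).
\end{equation}
No step used $\alpha<1$. \qed

\begin{thebibliography}{99}
\bibitem{LinTong} L. Lin and Y. Tong, PRX Quantum \textbf{3}, 010318 (2022).
\bibitem{Kitaev} A. Yu. Kitaev, \emph{Quantum measurements and the Abelian stabilizer problem},
arXiv:quant-ph/9511026.
\bibitem{Amico} M. Amico, \emph{Exponentially cheaper coherent phase estimation via uncontrolled
unitaries}, arXiv:2603.27858.
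\bibitem{Yang} Y. Yang, A. Christianen, M. C. Ba\~nuls, D. S. Wild, and J. I. Cirac,
\emph{Phase-sensitive quantum measurement without controlled operations}, arXiv:2308.10796.
\bibitem{Clinton} L. Clinton, T. S. Cubitt, R. Garc\'ia-Patr\'on, A. Montanaro, S. Stanisic, and
M. Stroeks, \emph{Quantum phase estimation without controlled unitaries}, arXiv:2410.21517.
\bibitem{SHT} B. F. Schiffer, D. S. Wild, N. Maskara, M. D. Lukin, and J. I. Cirac,
\emph{Hardware-efficient quantum phase estimation via local control}, arXiv:2506.18765.
\bibitem{Phaselift} D. Patel, L. Clinton, S. T. Flammia, and R. Garc\'ia-Patr\'on,
\emph{Quantum Phaselift}, arXiv:2602.09119.
\bibitem{SMM} L. Sheridan, D. Maslov, and M. Mosca, J. Phys. A \textbf{42}, 185302 (2009).
\bibitem{TWcontrol} E. Tang and J. Wright, \emph{Are controlled unitaries helpful?}, arXiv:2508.00055.
\bibitem{PFG} D. Patel, S. T. Flammia, and R. Garc\'ia-Patr\'on, \emph{Near-optimal ground-state
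preparation without controlled Hamiltonian evolutions}, arXiv:2610.00520.
\bibitem{Sandwich} A. Tulsi, \emph{Sandwich test for Quantum Phase Estimation}, arXiv:2507.23716.
\bibitem{TWinverse} E. Tang and J. Wright, \emph{Amplitude amplification and estimation require
inverses}, arXiv:2507.23787.
\bibitem{ELZ} F. Escudero Guti\'errez, J. Lee, and S. Zur, \emph{Hamiltonian locality testing and
certification do not achieve the Heisenberg limit}, arXiv:2610.03205.
\bibitem{ACCGL} R. R. Allen, M. C. Caro, Y. Chen, T. Gur, and A. Lowe, \emph{The power of time reversal
in Hamiltonian property testing}, arXiv:2610.04996.
\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle} (American Mathematical
Society, 2005).
\bibitem{TulsiSearch} A. Tulsi, Phys. Rev. A \textbf{86}, 042331 (2012).
\bibitem{KO} R. Kothari and R. O'Donnell, \emph{Mean estimation when you have the source code; or,
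quantum Monte Carlo methods}, arXiv:2208.07544.
\bibitem{Aizenberg} L. Aizenberg, \emph{Carleman's Formulas in Complex Analysis} (Kluwer, 1993).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{ATAP} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, 2013).
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{XR} A. Xu and M. Raginsky, \emph{Information-theoretic analysis of generalization capability of
learning algorithms}, Advances in Neural Information Processing Systems \textbf{30} (2017).
\bibitem{Meckes} E. Meckes and M. Meckes, \emph{Spectral measures of powers of random matrices},
arXiv:1210.2681.
\end{thebibliography}

\end{document}
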